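\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Defin}{Definition}[section]
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\oX}{\overline X}
\newcommand{\uX}{\underline X}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Quasi-product forms for L\'evy-driven fluid networks\\ with arbitrary routing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider open fluid networks with arbitrary routing and arbitrary multidimensional
L\'evy input. The quasi-product form of D\c{e}bicki, Dieker and Rolski for tandem
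networks is shown to be a case of a Spitzer identity, in which the positive part is
replaced by the solution of a linear complementarity problem. We determine all networks
for which this identity holds, both at exponential times and in steady state. The
criterion involves only the routing matrix and the cone spanned by the increments of the
net input. When it is met, Gaussian elimination solves the Skorokhod problem and yields a
quasi-product form. Otherwise the identity becomes a strict inequality.

As an application, we find the joint buffer-content transform of every network fed by a
single L\'evy source, with merging and feedback allowed. We also treat tandem networks
with feedback and dependent inputs, and show that the identity fails for branching trees
with independent random inputs.

\medskip\noindent{\em Keywords:} L\'evy-driven fluid network, quasi-product form, Spitzer
identity, Skorokhod problem, linear complementarity, feedback, busy period.

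\smallskip\noindent AMS Subject Classification: Primary: 60K25; Secondary: 60G51, 90C33.
\end{abstract}

\section{Introduction.}
Explicit results for L\'evy-driven fluid networks go back to the work of Kella and Whitt
\cite{KW} and Kella \cite{K93} on queues in series. D\c{e}bicki, Dieker and Rolski
\cite[Thms.~3.1 and 6.1]{DDR} found the joint transform of the stationary buffer contents
and the ages of the busy periods in such a network. It is a product of ratios of
one-dimensional Wiener--Hopf factors, which they named a {\em quasi-product form}. Their
theorem for networks requires tandem routing, independent inputs, and rates for which a
buffer cannot decrease while its predecessor is busy.

For the buffer contents, independence was later removed by Badila, Boxma, Resing and
Winands \cite{BBRW} for compound Poisson input, and by Kella and Boxma \cite{KB} for input
without negative jumps. The theory also covers trees that are fed at the root only; see
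\cite[Ch.~13]{DM} and the recent paper \cite{DKM}. All these models exclude merging and
feedback. For general routing there are bounds on the means \cite{K96}, and Boxma and
Ivanovs \cite{BI} solve a model with two stations and independent inputs.

\medskip
The present paper determines how far the formula of \cite{DDR} extends. We first put it in
a form that makes sense for every network. Let $P$ be the routing matrix, $R=I-P'$ the
reflection matrix, and $Y$ the net input process. For $y\in\R^n$, let $(w(y),\ell(y))$ be
the solution of
\begin{equation}\label{eq:lcp}
w=y+R\ell,\qquad w\ge0,\qquad \ell\ge0,\qquad \ip{w}{\ell}=0 .
\end{equation}
Thus $w(y)$ is the rate at which the buffers grow under a constant net input rate $y$, as
in the bottleneck analysis of Chen and Mandelbaum \cite{CM}. For the stationary content
$W$, the quasi-product form turns out to be the identity
\begin{equation}\label{eq:intro}
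\E\e{-\ip{\omega}{W}}=\exp\left(\int_0^\infty
\E\left[\e{-\ip{\omega}{w(Y(t))}}-1\right]\frac{dt}{t}\right),\qquad\omega\in\R^n_+ .
\end{equation}
For $n=1$ we have $w(y)=y^+$, and this is the continuous-time version of Spitzer's
identity \cite{Spitzer}.

Our main result, Theorem~\ref{th:main}, says that \eqref{eq:intro} holds {\em if and only
if}
\[
\ell(x+y)\ge\ell(x)\quad\text{or}\quad\ell(x+y)\ge\ell(y)
\]
for all $x,y$ in the cone spanned by the increments of $Y$. The same criterion governs the
joint law of the buffer contents and the regulators at an exponential time, for which
neither stability nor moments are needed. The components of $Y$ may be dependent and may
jump in both directions. If the criterion fails, the left side of \eqref{eq:intro} is
strictly smaller than the right side at every $\omega$ with $R'\omega>0$.

The criterion holds for {\em every} network with a single L\'evy source, whatever the
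routing and the rates. It also holds for tandem networks with dependent inputs and
arbitrary feedback. Among the tree networks of \cite{DDR} with independent random inputs
at all stations, it singles out the tandems. We stress that the theorem is about the
identity \eqref{eq:intro}. It does not exclude formulas of another kind, such as those in
\cite{BI}.

\medskip
For sufficiency, we eliminate the stations step by step, which turns the network into
ordered parallel queues. These are split at their maxima as in \cite{DDR}, and the pieces
are identified by the logarithm argument of Wendel \cite{Wendel} and Baxter \cite{Baxter}.
Related factorizations for cones are due to Greenwood and Shaked \cite{GS}, and the Poisson
process that appears is familiar from the theory of convex minorants \cite{PU,GM}. For
necessity, we read the transform as a survival probability and compare the cyclic shifts of
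a path, in the spirit of \cite{Spitzer}.

\medskip
The first half of the paper develops the tools. Section~\ref{sec:ordered} deals with the
maxima of ordered L\'evy processes, and Section~\ref{sec:sk} with deterministic Skorokhod
problems. The second half is about networks. The main theorem is proved in
Section~\ref{sec:main}, and Section~\ref{sec:qp} derives the quasi-product form and works
out special cases. A counting lemma is deferred to the appendix.

\section{The maxima of an ordered L\'evy process.}\label{sec:ordered}
Inequalities between vectors, strict ones included, are componentwise, and a prime denotes
transposition. Throughout, $Y$ is an $n$-dimensional L\'evy process and $e_q$ is an
independent exponential time with rate $q>0$.

The union $\Sigma$ of the supports of the $Y(t)$, $t>0$, is closed under addition. Hence
the closure $\K_Y$ of $\{y/k:y\in\Sigma,\ k=1,2,\ldots\}$ is a convex cone. Almost surely
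it contains all increments of $Y$. For $q\ge0$ we set
\[
\nu_q(dt,dy):=t^{-1}\e{-qt}\,dt\,\pr(Y(t)\in dy).
\]
The standard bound $\E[1\wedge|Y(t)|]=O(\sqrt t)$ shows that our integrals against $\nu_q$
converge at $t=0$.

Let $\K\supset\K_Y$ be a closed convex cone. A $d\times n$ matrix $\Gamma$ is called
{\em ordered} on $\K$ if $(\Gamma y)_j>0$ implies $(\Gamma y)_k\ge0$, for all $y\in\K$ and
$j<k$. Put $X=\Gamma Y$, and write $\oX(t)$ and $\uX(t)$ for its componentwise supremum
and infimum over $[0,t]$. Let $G_k(t)$ be the first $s\le t$ at which $X_k(s)$ or
$X_k(s-)$ equals $\oX_k(t)$. We drop the argument when $t=\infty$, in which case we assume
\begin{description}
\item[{\bf D}] each component of $X$ drifts to $-\infty$.
\end{description}
Part (ii) of the next result is an evaluated version of \cite[Prop.~3.1]{DDR}.

\begin{Prop}\label{prop:ordered}
Let $\Gamma$ be ordered on $\K$, and let $(t_i,y_i)$ be the points of a Poisson process
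with intensity $\nu_q$.
\begin{itemize}
\item[(i)] If $q>0$, then $(\oX(e_q),Y(e_q))=_{\rm d}\sum_i((\Gamma y_i)^+,y_i)$.
\item[(ii)] Under {\bf D}, $(\Gamma y)_j>0$ implies $(\Gamma y)_k>0$ for $y\in\K$ and
$j<k$. Moreover, with $q=0$,
\[
(\oX_k,G_k)_{k\le d}=_{\rm d}
\Big(\sum_i(\Gamma y_i)_k^+,\ \sum_it_i1_{\{(\Gamma y_i)_k>0\}}\Big)_{k\le d}.
\]
\end{itemize}
\end{Prop}
\begin{pf}
For $y\in\K$, let $\kappa(y)$ be the least $k$ with $(\Gamma y)_k>0$, and $d+1$ if there
is none. Since $\Gamma$ is ordered, the sets $\{\kappa\le k\}$ and $\{\kappa>k\}$ are
closed under addition.

Take a finite sequence, or {\em word}, $\xi_1,\ldots,\xi_m$ in $\K$, with partial sums
$\sigma_0=0,\sigma_1,\ldots,\sigma_m$, and fix $k\le d$. For $i<j$, say that $j$ beats $i$
if $\kappa(\sigma_j-\sigma_i)\le k$, and that $i$ beats $j$ otherwise. By the preceding
remark this relation has no cycle of length three, so it is a total order. Let $g_k$ be
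the index that beats all others. We have $g_{k-1}\le g_k$, since otherwise
$\sigma_{g_{k-1}}-\sigma_{g_k}$ would have both $\kappa\le k-1$ and $\kappa>k$.

Let $\mathcal M_k$ be the set of words, including the empty one, whose nonempty prefixes
have sums in $\{\kappa\ge k\}$ and whose nonempty suffixes have sums in $\{\kappa\le k\}$.
Cutting at $g_1,\ldots,g_d$ writes our word as $u_1\cdots u_{d+1}$ with
$u_k\in\mathcal M_k$. This factorization is unique, because in any such factorization the
end of $u_k$ beats all other indices in the $k$-th order.

Now let $\xi_i=Y(ih)-Y((i-1)h)$ with $h>0$. Let $F$ be the law of $(h,\xi_1)$, and set
\[
A_k:=\sum_{m\ge0}s^m\,\pr\big((\xi_1,\ldots,\xi_m)\in\mathcal M_k,\
(mh,\sigma_m)\in\cdot\,\big).
\]
Unique factorization gives $\sum_ms^mF^{*m}=A_1*\cdots*A_{d+1}$. Take logarithms of these
power series in $s$. The coefficients of $\log A_k$ are carried by $\{\kappa=k\}$, as this
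set is closed under addition. These sets are disjoint, so $\log A_k$ is the restriction to
$\{\kappa=k\}$ of $\sum_{m\ge1}s^mF^{*m}/m$.

Choose $s=\e{-qh}$ and consider the word of length $\lfloor e_q/h\rfloor$. The durations
and sums of its pieces have joint law $(1-s)A_1\otimes\cdots\otimes A_{d+1}$. They are
therefore distributed as the sums, over the sets $\{\kappa=k\}$, of a Poisson process with
intensity $\sum_{m\ge1}s^mF^{*m}/m$. The index $g_k$ maximizes $(\Gamma\sigma_i)_k$, and
$(\Gamma y)_k^+=(\Gamma y)_k1_{\{\kappa(y)\le k\}}$ on $\K$. This proves (i) for the
random walk, with $\nu_q$ replaced by a Riemann sum. We obtain (i) by letting
$h\downarrow0$ in the characteristic functions, using dominated convergence.

Under {\bf D} there is a $z\in\K$ with $\Gamma z<0$. Applying the ordering to
$y+\epsilon z$ gives the first claim in (ii). Thus $\kappa(y)\le k$ is equivalent to
$(\Gamma y)_k>0$, and $g_k$ is the first maximizer. If $X_k$ is not compound Poisson, then
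its maximum on $[0,e_q]$ is attained at a unique time, and $\pr(X_k(t)=0)=0$ for almost
every $t$ (see \cite[Chs.~I, VI]{Bertoin} or \cite{GM}). If it is compound Poisson, its
paths are step functions. In both cases $hg_k\to G_k(e_q)$ almost surely, and
$t\mapsto1_{\{X_k(t)>0\}}$ is continuous in probability at almost every $t$. We may
therefore let $h\downarrow0$ in the joint Laplace transform. Letting $q\downarrow0$ by
monotone convergence then gives (ii).
\end{pf}

\section{Skorokhod problems with general routing.}\label{sec:sk}
This section is deterministic. We let $R$ be an {\em M-matrix}, meaning that its
off-diagonal entries are nonpositive and that it has a nonnegative inverse. This covers
$R=I-P'$ for any $P\ge0$ with spectral radius less than one. Principal submatrices and
Schur complements of M-matrices are again M-matrices. For a set $S$ of stations, $T$
always denotes its complement.

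Problem \eqref{eq:lcp} has a unique solution, and $\ell(y)$ is the least element of
$\{\ell\ge0:y+R\ell\ge0\}$; see \cite[Sec.~3.11]{CPS}. Hence $\ell$ is nonincreasing,
positively homogeneous and subadditive. In particular it is convex and Lipschitz. We use
two further properties:
\begin{gather}
\ell_j(x)=\ell_j(y)=0\quad\Longrightarrow\quad w_j(x+y)\ge w_j(x)+w_j(y),\label{eq:super}\\
R_{SS}^{-1}y_S\le0\quad\Longrightarrow\quad w_S(y)=0.\label{eq:zero}
\end{gather}
The first follows from subadditivity and the signs of the entries of $R$. Taking $y\ge0$
in it shows that $w$ is nondecreasing. For the second, note that $(w_S,\ell_S)$ solves
\eqref{eq:lcp} for the matrix $R_{SS}$ and the vector $z=y_S+R_{ST}\ell_T\le y_S$, and
that $(0,-R_{SS}^{-1}z)$ does so too.

For a c\`adl\`ag path $Y$ with $Y(0)=0$, the {\em Skorokhod problem} $(Y,R)$ asks for a
c\`adl\`ag pair $(W,L)$ such that
\[
W=Y+RL\ge0,\qquad L(0)=0,\qquad L\text{ is nondecreasing},\qquad
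\sum_j\int_0^\infty W_j\,dL_j=0 .
\]
There is a unique solution. It is Lipschitz in $Y$ for the supremum norm on any interval
$[0,t]$, with a constant that depends only on $R$; see \cite{HR} and
\cite[Sec.~14.2]{Whitt}. If $Y$ is a step function with jumps $\xi_1,\ldots,\xi_m$ at
times $1,\ldots,m$, then
\begin{equation}\label{eq:rec}
W(k)=w(W(k-1)+\xi_k),\qquad \Delta_k:=L(k)-L(k-1)=\ell(W(k-1)+\xi_k).
\end{equation}
We call $L(m)$ the {\em regulator of the word} $\xi_1,\ldots,\xi_m$. The polygonal path
with these increments has the same terminal regulator. Indeed, for $z\ge0$ the convex
function $s\mapsto\ell(z+s\xi)$ vanishes at zero and is thus nondecreasing, so it is the
regulator along a segment that starts from $z$.

Our condition on a closed convex cone $\K\subset\R^n$ is the following.
\begin{description}
\item[{\bf O}] For all $x,y\in\K$, we have $\ell(x+y)\ge\ell(x)$ or $\ell(x+y)\ge\ell(y)$.
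\end{description}
In Section~\ref{sec:elim} we solve the Skorokhod problem when {\bf O} holds.
Section~\ref{sec:cyc} prepares for the case in which it fails.

\subsection{Elimination of stations.}\label{sec:elim}
\begin{Defin}
A nonempty set $S$ is {\em void} if $R_{SS}^{-1}y_S\le0$ for all $y\in\K$. A station $i$
is {\em leading} if $\{y\in\K:y_i>0\}$ is nonempty and contained in $\R^n_+$.
\end{Defin}
Gaussian elimination of a set $S$ produces the map and the Schur complement
\[
\Pi y:=y_T-R_{TS}R_{SS}^{-1}y_S,\qquad R^\circ:=R_{TT}-R_{TS}R_{SS}^{-1}R_{ST}.
\]
The matrix $\Pi$ is nonnegative, and $\Pi Rz=R^\circ z_T$ for all $z$.

\begin{Lemma}\label{lem:elim}
Let $Y$ be a c\`adl\`ag path with increments in $\K$. If $S$ is void, then $W_S\equiv0$.
If $S=\{i\}$ with $i$ leading, then $W_i=Y_i-\underline Y_i$. In both cases $(\Pi W,L_T)$
solves the Skorokhod problem $(\Pi Y,R^\circ)$.
\end{Lemma}
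\begin{pf}
On a bounded interval, $Y$ is a uniform limit of step functions obtained by sampling it.
These have increments in $\K$, so by Lipschitz continuity we may work with \eqref{eq:rec}.

If $S$ is void, then $W_S\equiv0$ by \eqref{eq:zero} and induction. Let $i$ be leading. We
show by induction that $\Delta_k=0$ whenever $W_i(k)>0$. Let $g$ be the last index before
$k$ with $W_i(g)=0$, and put $y=Y(k)-Y(g)\in\K$. By the induction hypothesis
$W(k-1)+\xi_k=W(g)+y$, and the $i$-th entry of this vector is $y_i$. If $y_i>0$, then
$y\ge0$ and so $\Delta_k=0$. If $y_i\le0$, then $W_i(k)=0$ by \eqref{eq:zero}. This
completes the induction. It also gives $W_i(k)=(W(k-1)+\xi_k)_i^+$, that is,
$W_i=Y_i-\underline Y_i$.

In both cases $\Pi W=\Pi Y+R^\circ L_T\ge0$. If $L_j$ increases for some $j\in T$, then
$W_j=0$ and $W_S=0$, so that $(\Pi W)_j=0$.
\end{pf}

After such a step we replace $R$ by $R^\circ$, and $\K$ by the closure of $\Pi\K$. We call
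$\K$ {\em reducible} if all stations can be removed in this way. In that case, let
$i_1,\ldots,i_d$ be the leading stations in their order of removal. For $y\in\R^n$, let
$y^{(k)}$ be the image of $y$ just before $i_k$ is removed, with zeros in the positions
removed earlier, and set $y^{(d+1)}=0$. Define a nonnegative matrix $\Gamma$ by
\[
(\Gamma y)_k:=y^{(k)}_{i_k},\qquad k=1,\ldots,d.
\]

\begin{Th}\label{th:elim}
A cone that satisfies {\bf O} is reducible. If $\K$ is reducible, the following hold.
\begin{itemize}
\item[(i)] If $y\in\K$ and $(\Gamma y)_k>0$, then $y^{(j)}\ge0$ for $j\ge k$. In
particular, $\Gamma$ is ordered on $\K$.
\item[(ii)] There is a matrix $\Lambda$ such that, for every c\`adl\`ag path $Y$ with
increments in $\K$ and $X=\Gamma Y$,
\[
\Gamma W=X-\uX,\qquad W=\Lambda(X-\uX).
\]
\item[(iii)] For $y\in\K$ we have $\Gamma w(y)=(\Gamma y)^+$ and
$w(y)=\Lambda(\Gamma y)^+=y^{(\kappa(y))}$, with $\kappa$ as in Section~\ref{sec:ordered}.
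\end{itemize}
\end{Th}
\begin{pf}
Assume {\bf O}. Choose $x\in\K$ for which $T=\{j:w_j(x)>0\}$ is maximal under inclusion.
If $z\in\K$ and $\ell_T(z)=0$, then $w_S(z)=0$. Otherwise $z+\epsilon x$ would contradict
maximality, by \eqref{eq:super} and continuity. Thus
\begin{equation}\label{eq:lin}
z\in\K,\ \ell_T(z)=0\quad\Longrightarrow\quad\ell_S(z)=-R_{SS}^{-1}z_S .
\end{equation}

Suppose that $S$ is nonempty. Given $y\in\K$, take $\epsilon>0$ so small that
$w_T(x+\epsilon y)>0$. Then \eqref{eq:lin} applies to $x$ and to $x+\epsilon y$. If
$\ell(x+\epsilon y)\ge\ell(x)$, subtraction gives $R_{SS}^{-1}y_S\le0$. If
$\ell(x+\epsilon y)\ge\ell(\epsilon y)$, then $\ell_T(y)=0$, and \eqref{eq:lin} gives the
same conclusion. So $S$ is void.

Suppose that $S$ is empty, so that $x>0$. The set
$\mathcal D=\K\setminus\R^n_+=\{y\in\K:\ell(y)\ne0\}$ is closed under addition by {\bf O}.
If no station is leading, then for each $i$ there is a $y^i\in\mathcal D$ with $y^i_i>0$.
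Let $s_i>0$ be the least number with $y^i+s_ix\ge0$. The sum of these $n$ vectors is
strictly positive. For small $\epsilon>0$, the vectors $y^i+(s_i-\epsilon)x$ then lie in
$\mathcal D$ while their sum does not, a contradiction.

One step is therefore possible. Lemma~\ref{lem:elim}, applied to a single jump $y\in\K$,
shows that the function $\ell^\circ$ associated with $R^\circ$ satisfies
$\ell^\circ(\Pi y)=\ell_T(y)$. Hence {\bf O} passes to $\Pi\K$, and by continuity to its
closure. Reducibility follows by induction.

Claim (i) holds because $i_k$ is leading at its stage and each $\Pi$ is nonnegative. Claim
(ii) follows by repeated use of Lemma~\ref{lem:elim}, since $W$ is a linear function of
$(W_S,\Pi W)$. For a single jump it gives (iii), except for the last equality. For that,
put $k=\kappa(y)$. All stations removed before $i_k$ are empty, and $\Pi W=W_T$ when
$W_S=0$. The other entries of $w(y)$ thus solve the reduced problem with input $y^{(k)}$.
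This input is nonnegative, so it needs no regulation.
\end{pf}

\subsection{Cyclic shifts.}\label{sec:cyc}
Consider a word $\xi_1,\ldots,\xi_m$ with sum $\sigma_m$, and read its indices modulo $m$.
Let $\Delta_i^r$ be the increment of the regulator at the letter $\xi_i$ when
\eqref{eq:rec} is run on the shift $\xi_r,\xi_{r+1},\ldots,\xi_{r-1}$. Write
$\Delta_i^*:=\Delta_i^{i+1}$ for the increment when $\xi_i$ comes last.

\begin{Lemma}\label{lem:cyc}
We have $\Delta_i^i\ge\Delta_i^{i-1}\ge\cdots\ge\Delta_i^{i-m+1}=\Delta_i^*$, and
$\sum_i\Delta_i^*\ge\ell(\sigma_m)$.
\end{Lemma}
\begin{pf}
As $w$ is nondecreasing, putting a letter in front of a word can only increase all later
contents. As $\ell$ is nonincreasing, the first claim follows. Let $V_i^-$ and $V_i$ be
the contents just before and just after $\xi_i$ in the shift that ends with $\xi_i$. The
same monotonicity gives $V_i^-\le V_{i-1}$. Hence
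$\xi_i+R\Delta_i^*=V_i-V_i^-\ge V_i-V_{i-1}$. Summing over $i$ gives
$\sigma_m+R\sum_i\Delta_i^*\ge0$, and the least-element property applies.
\end{pf}

The regulator of a word dominates $\ell(\sigma_k)$ for each of its partial sums
$\sigma_k$. We call the word {\em tight} if its regulator equals $\ell(\sigma_m)$.

\begin{Lemma}\label{lem:tight}
If {\bf O} fails, then there are $x,y\in\K$ such that none of the words
\begin{equation}\label{eq:words}
(\theta x,\ y,\ (1-\theta)x),\qquad(\theta y,\ x,\ (1-\theta)y),\qquad0\le\theta\le1,
\end{equation}
is tight.
\end{Lemma}
\begin{pf}
Suppose first that $(\theta x,y,(1-\theta)x)$ is tight for some $x,y$ and $0<\theta<1$.
Let $S=\{j:\ell_j(x+y)>0\}$. Along this word $L_T$ vanishes, and at its end $W_S=0$. Thus
every prefix sum $z$ satisfies $\ell_T(z)=0$, and every suffix sum $z$ satisfies
$R_{SS}^{-1}z_S\le0$. Each of these conditions defines a convex cone. The first contains
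$x$ and $\theta x+y$, and the second contains $x$ and $(1-\theta)x+y$. So both contain
$x+sy$ for $0\le s\le1/\max(\theta,1-\theta)$. On their intersection $\ell$ is linear, by
\eqref{eq:zero}. Hence $s\mapsto\ell(x+sy)$ is affine on $[0,1+\epsilon]$ for some
$\epsilon>0$. By homogeneity, $s\mapsto\ell(y+sx)$ is affine near $s=1$ as well.

Now let $(x,y)$ violate {\bf O}. For any violating pair, the words with
$\theta\in\{0,1\}$ are not tight. If no other word in \eqref{eq:words} is tight, we are
done. Otherwise we may assume, after exchanging $x$ and $y$ if necessary, that
$s\mapsto\ell(x+sy)$ is affine on $[0,1]$. Some component has negative slope, because
$\ell(x+y)\not\ge\ell(x)$. The maximal interval $[0,s^*]$ on which the function is affine
is therefore bounded, with $s^*\ge1$.

The pair $(x,s^*y)$ again violates {\bf O}. Indeed, $\ell(x+s^*y)\not\ge\ell(x)$ because
of the negative slope. Also, $\ell(y+x/s^*)\ge\ell(y)$ would give $\ell(y+x)\ge\ell(y)$ by
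convexity. Since $s\mapsto\ell(x+sy)$ is not affine near $s^*$, the first paragraph shows
that no word \eqref{eq:words} built from $(x,s^*y)$ is tight.
\end{pf}

\section{A Spitzer identity for fluid networks.}\label{sec:main}
A fluid network with external input $J$, drain rates $r$ and routing matrix $P$ is
described by the Skorokhod problem with $R=I-P'$ and $Y(t)=J(t)-Rrt$. We allow any L\'evy
process $Y$ and any M-matrix $R$. The network starts empty. For $q>0$ and
$\omega,\mu\in\R^n_+$, set
\begin{align*}
\Psi_q(\omega,\mu)&:=\E\e{-\ip{\omega}{W(e_q)}-\ip{\mu}{L(e_q)}},\\
\Psi^*_q(\omega,\mu)&:=\exp\left(\int
\left[\e{-\ip{\omega}{w(y)}-\ip{\mu}{\ell(y)}}-1\right]\nu_q(dt,dy)\right).
\end{align*}
We call these triples $(q,\omega,\mu)$ {\em admissible}. If $W(t)$ converges in
distribution to a finite vector, then the triples $(0,\omega,0)$ are admissible too, and
$\Psi_0(\omega,0)$ denotes the transform of the limit. In that case $\Psi_0$ and
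$\Psi_0^*$ are the limits of $\Psi_q$ and $\Psi_q^*$ as $q\downarrow0$.

\begin{Th}\label{th:main}
For any L\'evy process $Y$ and any M-matrix $R$, the following are equivalent:
\begin{itemize}
\item[(i)] $\K_Y$ satisfies {\bf O};
\item[(ii)] $\K_Y$ is contained in a reducible cone;
\item[(iii)] $\Psi_q(\omega,\mu)=\Psi_q^*(\omega,\mu)$ for every admissible triple;
\item[(iv)] $\Psi_q(\omega,\mu)=\Psi_q^*(\omega,\mu)$ for one admissible triple with
$\mu+R'\omega>0$.
\end{itemize}
Whether or not these hold, $\Psi_q(\omega,\mu)\le\Psi_q^*(\omega,\mu)$ for every
admissible triple with $\mu+R'\omega\ge0$.
\end{Th}
\begin{pf}
Theorem~\ref{th:elim} shows that (i) implies (ii), and clearly (iii) implies (iv). Assume
(ii). By time reversal, $(X(t)-\uX(t),Y(t))$ has the law of $(\oX(t),Y(t))$. We have
$W=\Lambda(X-\uX)$ and $L=R^{-1}(W-Y)$, and the same linear map takes $((\Gamma y)^+,y)$
to $(w(y),\ell(y))$. So (iii) follows from Proposition~\ref{prop:ordered}(i).

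It remains to prove the inequality, and to show that it is strict if {\bf O} fails and
$\mu+R'\omega>0$. Put $\lambda:=\mu+R'\omega\ge0$, so that
$\ip{\omega}{W}+\ip{\mu}{L}=\ip{\omega}{Y}+\ip{\lambda}{L}$.

\medskip\noindent{\em Step 1: the inequality.}
Let $\xi_i=Y(ih)-Y((i-1)h)$, and give the letter $\xi_i$ an independent standard
exponential mark $\varepsilon_i$. Run \eqref{eq:rec} on any word of letters with distinct
indices. We say that the word {\em survives} if the mark of each of its letters exceeds
$\ip{\lambda}{\Delta}$, where $\Delta$ is the increment of the regulator at that letter.
Prefixes of surviving words survive. Given the $\xi_i$, a word with regulator $L$ survives
with probability $\e{-\ip{\lambda}{L}}$. Define
\begin{align*}
a_m&:=\E\left[\e{-\ip{\omega}{\sigma_m}};\ (\xi_1,\ldots,\xi_m)\text{ survives}\right],\\
b_m&:=\E\left[\e{-\ip{\omega}{\sigma_m}};\
\text{some cyclic shift of }(\xi_1,\ldots,\xi_m)\text{ survives}\right],\\
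b_m^*&:=\E\e{-\ip{\omega}{\sigma_m}-\ip{\lambda}{\ell(\sigma_m)}}
=\E\e{-\ip{\omega}{w(\sigma_m)}-\ip{\mu}{\ell(\sigma_m)}} .
\end{align*}
By Lemma~\ref{lem:cyc}, a shift can survive only on the event
$H:=\{\varepsilon_i>\ip{\lambda}{\Delta_i^*}\text{ for all }i\le m\}$, and
\begin{equation}\label{eq:H}
\pr(H\mid\xi)=\e{-\ip{\lambda}{\sum_i\Delta_i^*}}\le\e{-\ip{\lambda}{\ell(\sigma_m)}}.
\end{equation}
Hence $b_m\le b_m^*\le1$.

Apply Lemma~\ref{lem:count} to the surviving words, multiply by
$\e{-\ip{\omega}{\sigma_m}}$, and take expectations. The marked letters are independent
and identically distributed, so
\[
m!\,a_m\le\sum_{k=1}^m\binom{m-1}{k-1}(k-1)!\,b_k\,(m-k)!\,a_{m-k},
\quad\text{that is,}\quad ma_m\le\sum_{k=1}^mb_ka_{m-k}.
\]
The coefficients of $\exp(\sum_mb_ms^m/m)$ satisfy this recursion with equality, and
$a_0=1$. With $s=\e{-qh}$ and $q>0$, it follows that
\begin{equation}\label{eq:disc}
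(1-s)\sum_{m\ge0}a_ms^m\le\exp\Big(\sum_{m\ge1}\frac{s^m}{m}(b_m^*-1)\Big)
\exp\Big(-\sum_{m\ge1}\frac{s^m}{m}(b_m^*-b_m)\Big).
\end{equation}
The left side is $\Psi_q(\omega,\mu)$ for the input $Y(h\lfloor\cdot/h\rfloor)$. As
$h\downarrow0$, this input converges almost surely to $Y$ in the Skorokhod $J_1$ topology
on $[0,e_q]$. The reflection map is Lipschitz and commutes with time changes, so the left
side tends to $\Psi_q(\omega,\mu)$. The first factor on the right tends to
$\Psi_q^*(\omega,\mu)$ by dominated convergence, and the second is at most one. This
proves the inequality for $q>0$, and hence for $q=0$.

\medskip\noindent{\em Step 2: paths without a tight shift.}
Suppose from now on that {\bf O} fails and $\lambda>0$. Take $x,y$ from
Lemma~\ref{lem:tight}, and let $\gamma$ be the minimum of $\ip{\lambda}{L-\ell(x+y)}$ over
the regulators $L$ of the words \eqref{eq:words}. Then $\gamma>0$ by compactness. Since
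$\gamma$ is continuous and homogeneous in $(x,y)$, we may assume that $x$ and $y$ belong
to the supports of $Y(t_1)$ and $Y(t_2)$ for some $t_1,t_2>0$. Put $\tau=t_1+t_2$, and let
$f$ be the polygonal path with $f(0)=0$, $f(t_1)=x$ and $f(\tau)=x+y$. The cyclic shifts
of $f$ correspond to the words \eqref{eq:words}.

For each $\epsilon>0$ there is an integer $M$ such that
\[
A:=\Big\{\sup_{u\le\tau}|M^{-1}Y(Mu)-f(u)|<\epsilon\Big\}
\]
has positive probability. To see this, choose $C_0$ so that, with positive probability,
$|Y(t_1)-x|<\epsilon/4$ and $\sup_{t\le t_1}|Y(t)|<C_0$, and likewise for $y$ and $t_2$.
Then concatenate $M$ pieces of the first kind and $M$ of the second, with $M$ large.

Let $h<M\epsilon$ and $mh\in\mathcal I:=[M(\tau-\epsilon),M\tau]$. On $A$, after scaling
time and space by $M$, the path of each cyclic shift of $(\xi_1,\ldots,\xi_m)$ is
uniformly within $C\epsilon$ of a cyclic shift of $f$. Here $C$ depends only on $f$.
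Moreover, the letters can be divided into at most $N:=\lceil\tau/\epsilon\rceil$ blocks of
consecutive letters, within each of which the partial sums are bounded by $CM\epsilon$. We
fix $\epsilon$ small, then fix $M$, and put $\delta:=M\gamma/4$. By the Lipschitz
property, on $A$ we have
\begin{gather}
\Big\langle\lambda,\sum_i\Delta_i^r-\ell(\sigma_m)\Big\rangle\ge3\delta
\qquad\text{for every }r,\label{eq:gap}\\
\sum_{i\in B}\ip{\lambda}{\Delta_i^{r(B)}}\le\delta
\qquad\text{for every block $B$, where $r(B)$ is its first index.}\label{eq:block}
\end{gather}

\medskip\noindent{\em Step 3: a loss that is uniform in $h$.}
Put $\rho:=(1-\e{-\delta})^N$. We claim that, on $A$,
\begin{equation}\label{eq:loss}
\pr(\text{some cyclic shift survives}\mid\xi)\le(1-\rho)\,\e{-\ip{\lambda}{\ell(\sigma_m)}}.
\end{equation}
If $\ip{\lambda}{\sum_i\Delta_i^*-\ell(\sigma_m)}\ge\delta$, this follows from
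\eqref{eq:H}, because $\e{-\delta}\le1-\rho$. Otherwise \eqref{eq:gap} and
\eqref{eq:block} give
\[
\sum_{i\notin B}\ip{\lambda}{\Delta_i^{r(B)}-\Delta_i^*}\ge\delta
\]
for every block $B$. Given $\xi$ and $H$, the variables
$\varepsilon_i-\ip{\lambda}{\Delta_i^*}$ are independent and standard exponential. So the
event
\[
H_B:=\{\varepsilon_i\le\ip{\lambda}{\Delta_i^{r(B)}}\text{ for some }i\notin B\}
\]
has conditional probability at least $1-\e{-\delta}$. On $H_B$ no shift that starts in $B$
survives, since $\Delta_i^r\ge\Delta_i^{r(B)}$ for $r\in B$ and $i\notin B$ by
Lemma~\ref{lem:cyc}. The events $H_B$ are decreasing in the marks, and decreasing events
of independent variables are positively correlated (Harris' inequality \cite{Harris}).
Thus all $H_B$ occur with conditional probability at least $\rho$. Together with
\eqref{eq:H}, this proves \eqref{eq:loss}.

On $A$ the sum $\sigma_m$ is bounded. Hence there is a $c>0$, not depending on $h$, $m$ or
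$q$, such that $b_m^*-b_m\ge c$ whenever $h<M\epsilon$ and $mh\in\mathcal I$. Letting
$h\downarrow0$ in \eqref{eq:disc} gives
\[
\Psi_q(\omega,\mu)\le\Psi_q^*(\omega,\mu)
\exp\Big(-c\int_{\mathcal I}\e{-qt}\,\frac{dt}t\Big).
\]
This extends to $q=0$ by taking limits. As $\Psi_q(\omega,\mu)>0$, statement (iv) fails.
\end{pf}

In particular, \eqref{eq:intro} holds for all $\omega\in\R^n_+$ as soon as it holds for
one $\omega$ with $R'\omega>0$. Such points exist because $R^{-1}\ge0$.

\section{Quasi-product forms and special networks.}\label{sec:qp}
We now turn to the steady state, under the usual stability condition:
\begin{description}
\item[{\bf S}] $Y$ is integrable and $R^{-1}\E Y(1)<0$.
\end{description}
We first write the identity as a product and add the busy periods. Three classes of
networks are then examined.

\subsection{The general formula.}
Let $\K\supset\K_Y$ be reducible, and let $X=\Gamma Y$ as in Section~\ref{sec:elim}. Then
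{\bf S} implies {\bf D}. Indeed, there is a $y\in\K$ with $(\Gamma y)_k>0$, since $i_k$ is
leading at its stage. For small $\epsilon>0$, the point $z=\E Y(1)+\epsilon y$ of $\K$ has
$w(z)=0$ by \eqref{eq:zero}. Theorem~\ref{th:elim}(iii) gives $\Gamma z\le0$, so that
$\E X_k(1)<0$.

By the strict ordering in Proposition~\ref{prop:ordered}(ii), $X_k-\uX_k$ vanishes exactly
when the buffers $i_1,\ldots,i_k$ are all empty. Let $\widetilde B_k(t)$ be the time since
$X_k-\uX_k$, or its left limit, was last zero. This is the age of the joint busy period of
these buffers. By time reversal, $(W(t),\widetilde B(t))$ has the law of
$(\Lambda\oX(t),G(t))$. It therefore converges in distribution to
$(W,\widetilde B):=(\Lambda\oX,G)$.

For $\omega\in\R^n_+$ and $\beta\in\R^d_+$, define
\[
U_k(t):=\ip{\omega}{Y^{(k)}(t)}+t\sum_{j=k}^d\beta_j,\qquad
F_k(U):=\exp\left(\int_0^\infty\E\left[\e{-U(t)}-1;\ X_k(t)>0\right]\frac{dt}t\right).
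\]
Note that $U_{d+1}=0$, and that $U_k(t)$ and $U_{k+1}(t)$ are nonnegative on
$\{X_k(t)>0\}$.

\begin{Th}\label{th:qp}
Suppose that {\bf S} holds and that $\K\supset\K_Y$ is reducible. Then
\[
\E\e{-\ip{\omega}{W}-\ip{\beta}{\widetilde B}}=\prod_{k=1}^d\frac{F_k(U_k)}{F_k(U_{k+1})}.
\]
Suppose moreover that $Y$ has no negative jumps. For $U\in\{U_k,U_{k+1}\}$, put
$\chi(z):=\log\E\e{-U(1)-zX_k(1)}$, and let $z_0$ be the largest zero of $\chi$. Then
\begin{equation}\label{eq:sp}
\chi(0)\,F_k(U)=z_0\,\E X_k(1).
\end{equation}
\end{Th}
\begin{pf}
On $\K$ we have $(\Gamma y)_k>0$ if and only if $k\ge\kappa(y)$. By
Proposition~\ref{prop:ordered}(ii) and Theorem~\ref{th:elim}(iii), the logarithm of the
transform equals $\int_0^\infty\E[\e{-U_\kappa(t)}-1]\,dt/t$ with $\kappa=\kappa(Y(t))$.
Now
\[
\e{-U_\kappa(t)}-1=\sum_{k=1}^d1_{\{X_k(t)>0\}}\left(\e{-U_k(t)}-\e{-U_{k+1}(t)}\right).
\]
The integrals defining the factors converge, since $G_k<\infty$ forces
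$\int_1^\infty\pr(X_k(t)>0)\,dt/t<\infty$. This proves the product formula.

Let $U=U_j$ with $j\in\{k,k+1\}$. The planar convex cone
$\{((\Gamma y)_k,\ip{\omega}{y^{(j)}}):y\in\K\}$ avoids $(0,\infty)\times(-\infty,0)$, and
it contains a point with positive first coordinate. A separating line shows that
$U=bX_k+\Upsilon$ for some $b\ge0$ and some subordinator $\Upsilon$. Put
$\vartheta:=-\log\E\e{-\Upsilon(1)}$.

Since $\Gamma\ge0$, the process $X_k$ has no negative jumps. Let $\Phi$ be the right
inverse of $z\mapsto\log\E\e{-zX_k(1)}$. Kendall's identity \cite[Cor.~VII.3]{Bertoin}
gives, for $q>0$,
\[
\int_0^\infty\e{-qt}\,\pr(-X_k(t)\in dx)\,\frac{dt}t=\e{-\Phi(q)x}\,\frac{dx}x,\qquad x>0.
\]
We apply it also under the measure with density $\e{-\Upsilon(t)+\vartheta t}$, for which
the exponent of $X_k$ is $\chi(z-b)+\vartheta$. With $z_q$ the largest root of
$\chi(z)=q$, this yields
\[
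\int_0^\infty\e{-qt}\,\E\left[\e{-U(t)};-X_k(t)\in dx\right]\frac{dt}t
=\e{-z_qx}\,\frac{dx}x .
\]
Let $F_k^{(q)}(U)$ be defined as $F_k(U)$, with the extra weight $\e{-qt}$. For large $q$,
we subtract the contribution of $\{X_k(t)<0\}$ from the unrestricted integral and use
Frullani's formula twice. The event $\{X_k(t)=0\}$ is null for almost every $t$, so
\[
(q-\chi(0))\,F_k^{(q)}(U)=\frac{q\,z_q}{\Phi(q)} .
\]
Both sides are analytic in $q>0$, so this holds for all $q>0$. Finally,
$q/\Phi(q)\to-\E X_k(1)$ and $z_q\to z_0$ as $q\downarrow0$.
\end{pf}

If $\chi(0)=0$, one finds $F_k(U)$ from \eqref{eq:sp} by adding $\epsilon t$ to $U(t)$ and
letting $\epsilon\downarrow0$.

\subsection{A single L\'evy source.}
Suppose that all randomness comes from one real-valued L\'evy process $Z$, whose input may
be divided over the stations:
\[
Y(t)=vZ(t)-ut,\qquad v\in\R^n_+,\quad u\in\R^n .
\]
The function $\varphi(x):=w(xv-u)$ gives the growth rates of the buffers when the source
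emits at the constant rate $x$. Let $Q_c(t)$ be the content of a single queue with net
input $Z(t)-ct$. Write $\overline Z_c$ for the all-time supremum of this net input, and
$G_c$ for the first epoch at which it is attained.

\begin{Cor}\label{cor:single}
Every single-source network satisfies {\bf O}. Under {\bf S}, there are unique numbers
$c_1>\cdots>c_p>\E Z(1)$, with $p\le n$, and nonzero vectors $a_1,\ldots,a_p$ such that
$\varphi(x)=\sum_ka_k(x-c_k)^+$. We then have, pathwise,
\[
W(t)=\sum_{k=1}^pa_kQ_{c_k}(t).
\]
For $\omega\in\R^n_+$, let $\gamma_k$, $b_k^+$ and $b_k^-$ be the value, the right slope
and the left slope of $\ip{\omega}{\varphi}$ at $c_k$. In steady state,
\[
\E\e{-\ip{\omega}{W}}=\prod_{k=1}^p
\frac{\E\e{-\gamma_kG_{c_k}-b_k^+\overline Z_{c_k}}}
{\E\e{-\gamma_kG_{c_k}-b_k^-\overline Z_{c_k}}}.
\]
\end{Cor}
\begin{pf}
Take $\K=\{xv-tu:x\in\R,\ t\ge0\}$. If $v_j=0$ and $u_j\ge0$ for some $j$, then $\{j\}$ is
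void. Otherwise, a station that maximizes $u_i/v_i$ among those with $v_i>0$ is leading,
and every station is leading if $v=0$. The cone $\Pi\K$ has the same form as $\K$, because
$\Pi v\ge0$. So $\K$ is reducible, and {\bf O} follows from Theorem~\ref{th:main}.

Under {\bf S}, each $X_k$ has negative mean, while $(\Gamma y)_k>0$ for some $y\in\K$.
Hence $X_k$ is a positive multiple of $Z(t)-ct$ for some $c>\E Z(1)$. The representations
of $\varphi$ and $W(t)$ follow from Theorem~\ref{th:elim} after collecting terms with
equal $c$. The numbers $\gamma_k$ and $b_k^\pm$ are nonnegative, as $w$ is nonnegative and
nondecreasing. By telescoping,
\[
\e{-t\ip{\omega}{\varphi(x)}}-1=\sum_k1_{\{x>c_k\}}\e{-\gamma_kt}
\left(\e{-b_k^+t(x-c_k)}-\e{-b_k^-t(x-c_k)}\right).
\]
We put $x=Z(t)/t$ and insert the result in \eqref{eq:intro}. The factors are identified by
the one-dimensional case of Proposition~\ref{prop:ordered}(ii).
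\end{pf}

As an example with both merging and feedback, let $Z$ feed the first of three stations.
Take $p_{12}=p_{13}=p_{31}=1/2$, $p_{23}=1$, $r=(6,1,3)'$ and $\E Z(1)<1$. As the input
rate grows, stations $2$, $3$ and $1$ saturate at $x=1$, $5/2$ and $9/2$. The corollary
gives
\[
W_1=Q_{9/2},\qquad W_2=\tfrac23Q_1-\tfrac16Q_{5/2}-\tfrac12Q_{9/2},\qquad
W_3=\tfrac12Q_{5/2}-\tfrac12Q_{9/2}.
\]

\subsection{Tandem networks with feedback.}
Suppose that $p_{i,i+1}>0$ and that $p_{ij}=0$ for $j>i+1$. No restriction is placed on
the routing to earlier stations. Let $Y_2,\ldots,Y_n$ be nondecreasing and $Y_1$
arbitrary, with any dependence between the components.

Station 1 is leading for $\K=\R\times\R_+^{n-1}$. Its elimination changes only the second
row of $R$ and the second entry of $y$, so it leaves a network of the same type. Hence
$\K$ is reducible. With $M_k$ the $k$-th leading principal minor of $R$ and $M_0=1$, we
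obtain
\[
X_1=Y_1,\qquad X_{k+1}=K_{k+1}X_k+Y_{k+1},\qquad K_{k+1}:=p_{k,k+1}M_{k-1}/M_k .
\]
Under {\bf S}, Theorem~\ref{th:qp} applies with
\[
U_k(t)=\omega_kX_k(t)+\sum_{j>k}\omega_jY_j(t)+t\sum_{j\ge k}\beta_j .
\]

If the components of $Y$ are independent, then $U_k$ and $U_{k+1}$ have the form
$bX_k+\Upsilon$, where $\Upsilon$ is a subordinator independent of $X_k$. Here
$b=\omega_k$ and $b=K_{k+1}\omega_{k+1}$, respectively. Integrating out $\Upsilon$ gives
$F_k(U)=\E\e{-\vartheta G_k-b\oX_k}$ with $\vartheta=-\log\E\e{-\Upsilon(1)}$. Without
feedback we have $M_k=1$, and Theorem~\ref{th:qp} becomes \cite[Thm.~6.1]{DDR}. The case
of dependent inputs with no feedback, no negative jumps and $\beta=0$ is the one treated
in \cite{KB}.

\subsection{Networks that branch.}
The Skorokhod problem is solved in \cite{DDR} for trees, but the transform is found there
for tandems only. Our last result shows that the formula itself does not extend.

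\begin{Cor}
Assume {\bf S}. Suppose that neither of two stations $i$ and $j$ can be reached from the
other, and that each receives a nondeterministic subordinator input independent of all
other inputs. Then {\bf O} fails. The stationary transform is thus strictly smaller than
the right side of \eqref{eq:intro} whenever $R'\omega>0$.
\end{Cor}
\begin{pf}
The two inputs have unbounded supports, so $\K_Y$ contains the unit vectors $\mathbf e_i$
and $\mathbf e_j$. It also contains $z=\E Y(1)$. Put $x=z+M\mathbf e_i$ and
$y=z+M\mathbf e_j$. Since $(R^{-1})_{ji}=0$, we have
\[
\ell_j(x)\ge-(R^{-1}x)_j=-(R^{-1}z)_j>0,
\]
and similarly $\ell_i(y)>0$. On the other hand $\ell(x+y)\le\ell(2z)$ for all $M\ge0$.
Therefore $w_i(x+y)$ and $w_j(x+y)$ are positive for large $M$, and then
$\ell_i(x+y)=\ell_j(x+y)=0$.
\end{pf}

Every rooted tree that is not a tandem has two stations, both different from the root,
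neither of which can be reached from the other. A tree network of \cite{DDR} with
independent nondeterministic inputs at all stations therefore satisfies \eqref{eq:intro}
if and only if it is a tandem.

\appendix
\section{Appendix: a counting lemma.}
Let $\mathcal G$ be a set of words, each made of distinct letters from $\{1,\ldots,m\}$.
Suppose that $\mathcal G$ contains the empty word and all prefixes of its members. For
$A\subset\{1,\ldots,m\}$, let $c(A)$ be the number of orderings of $A$ that belong to
$\mathcal G$. Let $g(A)$ be the number of cyclic orderings of $A$ with at least one shift
in $\mathcal G$.

\begin{Lemma}\label{lem:count}
We have $c(\{1,\ldots,m\})\le\sum_{A\ni m}g(A)\,c(A^c)$.
\end{Lemma}
\begin{pf}
Write a word of length $m$ in $\mathcal G$ as $vu$, where $u$ is its shortest suffix that
contains the letter $m$ and belongs to $\mathcal G$. Then $v\in\mathcal G$, being a
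prefix. It suffices to show that $v$ and the cyclic ordering of $u$ determine the word.

Suppose that two different words $vu$ and $v\tilde u$ give the same pair. Then $u=u_1u_2$
and $\tilde u=u_2u_1$ with $u_1$ and $u_2$ nonempty. By symmetry we may assume that $m$
occurs in $u_2$. As a prefix of $\tilde u$, the word $u_2$ belongs to $\mathcal G$. This
contradicts the minimality of $u$.
\end{pf}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{BBRW} E.~S. Badila, O.~J. Boxma, J.~A.~C. Resing, and E.~M.~M. Winands,
\emph{Queues and risk models with simultaneous arrivals}, Adv. Appl. Probab. \textbf{46}
(2014), 812--831.
\bibitem{Baxter} G.~Baxter, \emph{An analytic problem whose solution follows from a simple
algebraic identity}, Pacific J. Math. \textbf{10} (1960), 731--742.
\bibitem{Bertoin} J.~Bertoin, \emph{L\'evy processes}, Cambridge University Press, 1996.
\bibitem{BI} O.~Boxma and J.~Ivanovs, \emph{Two coupled L\'evy queues with independent
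input}, Stoch. Syst. \textbf{3} (2013), 574--590.
\bibitem{CM} H.~Chen and A.~Mandelbaum, \emph{Discrete flow networks: bottleneck analysis
and fluid approximations}, Math. Oper. Res. \textbf{16} (1991), 408--446.
\bibitem{CPS} R.~W. Cottle, J.-S. Pang, and R.~E. Stone, \emph{The linear complementarity
problem}, Academic Press, 1992.
\bibitem{DDR} K.~D\c{e}bicki, A.~B. Dieker, and T.~Rolski, \emph{Quasi-product forms for
L\'evy-driven fluid networks}, Math. Oper. Res. \textbf{32} (2007), 629--647.
\bibitem{DKM} K.~D\c{e}bicki, N.~Kriukov, and M.~Mandjes, \emph{L\'evy-driven queuing
networks in multi-scale light and heavy traffic}, arXiv:2602.04024, 2026.
\bibitem{DM} K.~D\c{e}bicki and M.~Mandjes, \emph{Queues and L\'evy fluctuation theory},
Springer, 2015.
\bibitem{GM} J.~I. Gonz\'alez C\'azares and A.~Mijatovi\'c, \emph{Convex minorants and the
fluctuation theory of L\'evy processes}, arXiv:2105.15060, 2021.
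\bibitem{GS} P.~Greenwood and M.~Shaked, \emph{Fluctuations of random walk in $R^d$ and
storage systems}, Adv. Appl. Probab. \textbf{9} (1977), 566--587.
\bibitem{Harris} T.~E. Harris, \emph{A lower bound for the critical probability in a
certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.
\bibitem{HR} J.~M. Harrison and M.~I. Reiman, \emph{Reflected Brownian motion on an
orthant}, Ann. Probab. \textbf{9} (1981), 302--308.
\bibitem{K93} O.~Kella, \emph{Parallel and tandem fluid networks with dependent L\'evy
inputs}, Ann. Appl. Probab. \textbf{3} (1993), 682--695.
\bibitem{K96} O.~Kella, \emph{Stability and nonproduct form of stochastic fluid networks
with L\'evy inputs}, Ann. Appl. Probab. \textbf{6} (1996), 186--199.
\bibitem{KB} O.~Kella and O.~Boxma, \emph{Synchronized L\'evy queues}, J. Appl. Probab.
\textbf{57} (2020), 1222--1233.
\bibitem{KW} O.~Kella and W.~Whitt, \emph{A tandem fluid network with L\'evy input}, in
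Queueing and related models, Oxford University Press, 1992, 112--128.
\bibitem{PU} J.~Pitman and G.~Uribe Bravo, \emph{The convex minorant of a L\'evy process},
Ann. Probab. \textbf{40} (2012), 1636--1674.
\bibitem{Spitzer} F.~Spitzer, \emph{A combinatorial lemma and its application to
probability theory}, Trans. Amer. Math. Soc. \textbf{82} (1956), 323--339.
\bibitem{Wendel} J.~G. Wendel, \emph{Spitzer's formula: a short proof}, Proc. Amer. Math.
Soc. \textbf{9} (1958), 905--908.
\bibitem{Whitt} W.~Whitt, \emph{Stochastic-process limits}, Springer, 2002.
\end{thebibliography}
}

\end{document}
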